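\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma,sort&compress,numbers]{natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumptions}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\names}{\mathcal{N}}
\newcommand{\words}{\mathcal{W}}

\begin{document}

\title[The Choquet--Deny property]{Random Walks, Triangular Groups and the Choquet--Deny Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

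\begin{abstract}
A locally compact group is Choquet--Deny if every probability measure whose support generates a dense subgroup has only constant bounded continuous harmonic functions. We show that this property need not pass to closed subgroups, or even to subgroups of index two. This settles a question left open by Jaworski and Raja (2007). The examples are groups of affine maps of $\R^d$ with triangular integer linear part. They come from a complete description, for the groups $\Gamma\ltimes\R^d$ with $\Gamma$ finitely generated and virtually unipotent, of the three versions of the property that are in use. The three versions agree on countable groups, but here they are pairwise different. The proofs combine an interchange of steps with a heavy-tailed walk that can be traced back one large jump at a time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A random walk on a locally compact group $G$ starts at the identity and is multiplied on the right, at each unit of time, by an independent element with law $\mu$. A bounded continuous function $f$ on $G$ is called \emph{harmonic} if
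\[
f(x)=\int_G f(xg)\,\mu(dg),\qquad x\in G.
\]
Such functions record what the walk remembers about its starting point in the long run. Let $G_\mu$ be the closed subgroup generated by the support of $\mu$. The theorem of \citet{CD} says that, when $G$ is abelian, every harmonic function is constant on each coset $xG_\mu$.

On a general group one may ask for this conclusion for every $\mu$, or only for those with $G_\mu=G$. \citet[Section 3]{JR} point out that it is not known whether these two versions of the theorem are equivalent. They also show that the first holds for $G$ exactly when the second holds for all closed subgroups of $G$. The question is therefore whether the second version is inherited by closed subgroups. We shall see that it is not (Corollary~\ref{cor:main}).

The theorem was extended to discrete nilpotent groups by \citet{DM}, and to spread out measures on locally compact nilpotent groups by \citet{Az}. \citet{Gu} proved it for all measures on nilpotent groups of class two, and under a moment condition in higher class; see also \citet{Ra} and \citet{BB}. For countable groups the problem was solved by \citet{FHTV}, who completed the work of \citet{Ja}. Their result shows that the two versions agree on such groups, and that they also agree with a third one, in which the support of $\mu$ must generate $G$ as a semigroup. Totally disconnected groups of polynomial growth are treated in \citep{JR}. Recently \citet{BF} classified the connected Lie groups that are Choquet--Deny. Finally, the two versions are known to differ if one tests only spread out measures \citep[Section 3]{JR}. This does not decide the question, since a group that passes this test may fail for a singular measure.

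We have two aims. The first is to give a sufficient condition for all harmonic functions to be constant on an affine group with discrete unipotent linear part. The second is to construct non-constant harmonic functions when the steps are confined to a prescribed semigroup. The two results fit together. For a natural class of Lie groups of polynomial growth they decide each of the three versions (Theorem~\ref{thm:class}).

Section~\ref{sec:main} sets up the notation and states the results. The sufficient condition is proved in Section~\ref{sec:swap}, and the construction occupies Section~\ref{sec:constr}. The classification and the counterexamples are derived in Section~\ref{sec:conseq}. An appendix collects the notation.

\section{Preliminaries and Main Results}\label{sec:main}

We introduce the three notions in the title, starting with the last. Throughout, $G$ is locally compact and second countable, $g_1,g_2,\ldots$ are independent with law $\mu$, and $w_n=g_1\cdots g_n$, with $w_0$ the identity. Harmonic functions are always bounded and continuous.

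\subsection{The Choquet--Deny Property}

Let $S_\mu$ be the semigroup generated by the support of $\mu$. The measure $\mu$ is \emph{adapted} if $G_\mu=G$, \emph{non-degenerate} if $S_\mu$ is dense in $G$, and \emph{Liouville} if all its harmonic functions are constant.

\begin{defn}[{\bf Three versions}]\label{defn:cd}
The group $G$ is
\begin{enumerate}
\item \emph{Choquet--Deny for non-degenerate measures} if every non-degenerate $\mu$ is Liouville;
\item \emph{Choquet--Deny} if every adapted $\mu$ is Liouville;
\item \emph{hereditarily Choquet--Deny} if, for every $\mu$, every harmonic function is constant on each coset $xG_\mu$.
\end{enumerate}
\end{defn}

Clearly (3) implies (2), and (2) implies (1). If all closed subgroups of $G$ satisfy (2), then $G$ satisfies (3), as one sees by restricting $f(x\,\cdot)$ to $G_\mu$. If some open subgroup fails (2), then $G$ fails (3), as one sees by extending a harmonic function by zero.

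\subsection{Triangular Groups}

Let $\K$ be a non-discrete local field, and let $V=\K^d$ with the maximum norm $|\cdot|$. A countable subgroup $\Gamma$ of $\GL(V)$ is always given the \emph{discrete} topology. The group $\Gamma\ltimes V$ is the set $\Gamma\times V$ with the product
\[
(\gamma,a)(\gamma',a')=(\gamma\gamma',\,a+\gamma a').
\]
We call $\gamma$ the \emph{linear part} and $a$ the \emph{translation part}, and we identify $V$ with the open normal subgroup $\{I\}\times V$. The vectors fixed by $\Gamma$ form the subspace $V^\Gamma$, which is central in $\Gamma\ltimes V$.

A group $\Lambda\le\GL(V)$ is \emph{unipotent} if, in some basis, it consists of upper triangular matrices with ones on the diagonal. Then $\Lambda\ltimes V$ is nilpotent. For such a group put $K_0=\{0\}$ and define recursively
\begin{equation}\label{eq:chain}
W_i=V/K_i,\qquad
\Lambda_i=\{\gamma\in\Lambda:(\gamma-I)W_i\subseteq W_i^\Lambda\},\qquad
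K_{i+1}=K_i+\sum_{\gamma\in\Lambda_i}(\gamma-I)V .
\end{equation}
Thus $\Lambda_i$ is the kernel of the action on $W_i/W_i^\Lambda$. It is normal in $\Lambda$ and contains $\Lambda_0$. The subspaces $K_i$ increase to a final value $K_\infty$, and they are invariant under every linear map that normalises $\Lambda$.

\begin{defn}[{\bf Enough transvections}]\label{defn:trans}
A unipotent group $\Lambda$ has \emph{enough transvections} if it acts trivially on $V/K_\infty$.
\end{defn}

\begin{example}\label{ex:ut}
Let $\mathcal O$ be a countable subring of $\K$ containing $1$, and let $\Lambda=\UT_d(\mathcal O)$ be the group of all upper unitriangular matrices over $\mathcal O$. Suppose that $K_i$ is spanned by $e_1,\ldots,e_i$ and that $i\le d-2$. Then $W_i^\Lambda$ is spanned by the image of $e_{i+1}$, and $\Lambda_i$ contains the elementary matrix $I+E_{i+1,i+2}$. So $K_{i+1}$ is spanned by $e_1,\ldots,e_{i+1}$. Hence $K_{d-1}$ has codimension one, and $\Lambda$ has enough transvections.
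\end{example}

\begin{example}\label{ex:jordan}
Suppose that $\K$ does not have characteristic two, and put
\[
u(s)=\begin{pmatrix}1&s&s^2/2\\0&1&s\\0&0&1\end{pmatrix},\qquad\text{so that}\quad u(s)u(s')=u(s+s').
\]
Let $\Lambda$ be a non-trivial countable group of such matrices. Then $V^\Lambda=\K e_1$, and $\Lambda$ acts faithfully on $V/V^\Lambda$. Hence $K_\infty=\{0\}$, and $\Lambda$ does not have enough transvections.
\end{example}

\subsection{Random Walks}

Our first result is a sufficient condition for the Liouville property. No moment or regularity is required of the measure.

\begin{thm}\label{thm:liouville}
Let $\Lambda\le\GL(V)$ be a countable unipotent group with enough transvections, and let $\mu$ be an adapted probability measure on $\Lambda\ltimes V$. If $S_\mu$ maps onto $\Lambda/\Lambda_0$, then $\mu$ is Liouville.
\end{thm}

In the opposite direction we work under the following hypotheses.

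\begin{ass}\label{ass}
$\Gamma\le\GL(V)$ is countable, $V_0\ne V$ is a $\Gamma$-invariant subspace, and $\Sigma$ is a subsemigroup of $\Gamma$ with two properties.
\begin{enumerate}
\item \textbf{Faithfulness:} no element of $\Sigma\setminus\{I\}$ acts trivially on $V/V_0$.
\item \textbf{Escape:} for every finite $Y\subseteq V\setminus V_0$ and every $R>0$, infinitely many $\sigma\in\Sigma$ satisfy $|\sigma v|>R$ for all $v\in Y$.
\end{enumerate}
\end{ass}

\begin{thm}\label{thm:nonliouville}
Under Assumptions~\ref{ass}, there is a probability measure on $\Gamma\ltimes V$ with support $\Sigma\times V$ that has a harmonic function which is not constant on $V$.
\end{thm}

Now let $\K=\R$, and let $\Gamma\le\GL_d(\R)$ be \emph{virtually unipotent}, that is, let it have a unipotent subgroup of finite index. The unipotent elements of $\Gamma$ then form a normal subgroup $\Gamma_u$ of finite index, namely the intersection of $\Gamma$ with the identity component of its Zariski closure. Write $\overline\Gamma$ for the image of $\Gamma$ in $\GL(V/V^{\Gamma_u})$.

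\begin{thm}\label{thm:class}
Let $\Gamma\le\GL_d(\R)$ be finitely generated and virtually unipotent, and let $G=\Gamma\ltimes\R^d$.
\begin{enumerate}
\item $G$ is Choquet--Deny for non-degenerate measures if and only if $\Gamma_u$ has enough transvections.
\item $G$ is Choquet--Deny if and only if $\Gamma_u$ has enough transvections and $\overline\Gamma$ has finite abelianisation.
\item $G$ is hereditarily Choquet--Deny if and only if $\overline\Gamma$ is finite.
\end{enumerate}
\end{thm}

Let $\T_d(\Z)$ be the group of upper triangular integer matrices with diagonal entries $\pm1$. The answer to the question of Jaworski and Raja is the following special case.

\begin{cor}\label{cor:main}
Let $d\ge3$. The Lie group $\T_d(\Z)\ltimes\R^d$ is Choquet--Deny, but not hereditarily so. Its subgroup $\UT_d(\Z)\ltimes\R^d$, of index $2^d$, is Choquet--Deny for non-degenerate measures but is not Choquet--Deny. In particular the three versions in Definition~\ref{defn:cd} are pairwise inequivalent. Moreover, there is a Choquet--Deny Lie group with an open subgroup of index two that is not Choquet--Deny.
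\end{cor}

A totally disconnected nilpotent counterexample is given in Corollary~\ref{cor:tdlc}.

\subsection{Discussions}

The two theorems on $\mu$ describe competing effects. If two consecutive blocks of steps commute up to a central element, then interchanging them moves the whole future of the walk by that element. A harmonic function cannot detect such a move. This martingale argument is classical in class two \citep{Gu,Ra}, and interchanges of steps also drive the local limit theorems of \citet{DH} and \citet{BB}. Here we use it in arbitrary class, with blocks whose linear part lies in $\Lambda_i$. Such blocks occur when $S_\mu$ maps onto $\Lambda/\Lambda_0$. On $\UT_d(\Z)$ an adapted measure can avoid them by drifting in one direction. On $\T_d(\Z)$ the diagonal signs reverse every drift, so it cannot. This is how passing to a larger group can restore the Choquet--Deny property.

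If no such blocks occur, a walk with very heavy tails can remember its starting point. At any time one step is much larger than all the others, and it magnifies the later steps until their product can be read off. Removing that step and everything after it leaves a shorter path, and the argument repeats. The use of a unique largest step in this way is due to \citet{FHTV} for countable groups; see also \citet{EK}. Nilpotent groups do not have the switching elements used there, so we also give every step a microscopic random label, which later large steps make visible. That nilpotent Lie groups can carry adapted non-Liouville measures at all is part of the classification in \citep{BF}, and we make no claim to that fact. We need such measures on disconnected groups and with prescribed support, so the construction is given in full.

\section{Interchange of Steps}\label{sec:swap}

We begin with two standard facts about semigroups. We write $\langle S\rangle$ for the group generated by $S$.

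\begin{lemma}\label{lem:semi}
Let $S$ be a non-empty subsemigroup of a group $G$.
\begin{itemize}
\item[(a)] If $N$ is normal in $G$ and the image of $S$ in $G/N$ is a group, then $\langle S\cap N\rangle=\langle S\rangle\cap N$.
\item[(b)] If $G$ is nilpotent, then $\langle S\rangle=SS^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $M=\langle S\cap N\rangle$. For $s\in S$ choose $s'\in S$ with $ss'\in N$. Then $s's\in N$ as well. For $u\in S\cap N$,
\[
sus^{-1}=(sus')(ss')^{-1}\in M,\qquad s^{-1}us=(s's)^{-1}(s'us)\in M .
\]
So $M$ is normal in $\langle S\rangle$. The image of $S$ in $\langle S\rangle/M$ is closed under inversion, because $ss'\in M$. Hence $\langle S\rangle=SM$, and $\langle S\rangle\cap N=(S\cap N)M=M$.

(b) If $aS\cap bS=\emptyset$ for some $a,b\in S$, then $a$ and $b$ generate a free semigroup. This is impossible, since finitely generated nilpotent groups have polynomial growth. So $a^{-1}b\in SS^{-1}$ for all $a,b\in S$, and $SS^{-1}$ is a group.
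\end{proof}

Call $c\in G$ a \emph{period} of $f$ if $f(cx)=f(x)$ for all $x$. The periods of a continuous function form a closed subgroup. If a closed normal subgroup $N$ consists of periods of a harmonic function, then this function descends to $G/N$ and is harmonic for the image of $\mu$. Let $Z(G)$ denote the centre of $G$.

\begin{lemma}\label{lem:coupling}
Let $\xi$ and $\xi'$ be random elements of $G$, not necessarily independent, with laws $\mu^{*k}$ and $\mu^{*l}$. Suppose that
\[
\prob\big(\xi\xi'^{-1}\in O\cap Z(G)\big)>0
\]
for every open neighbourhood $O$ of $c$. Then $c$ is a period of every harmonic function.
\end{lemma}

\begin{proof}
Let $f$ be harmonic. For continuous $\psi$ with compact support, the function $x\mapsto\int\psi(y)f(y^{-1}x)\,dy$ is harmonic, where $dy$ is left Haar measure. These functions converge pointwise to $f$ along an approximate identity. We may therefore assume that $f$ is one of them. Then, given $\varepsilon>0$, there is an open neighbourhood $O$ of $c$ such that
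\begin{equation}\label{eq:luc}
\sup_{y\in G}|f(c'y)-f(cy)|\le\varepsilon,\qquad c'\in O .
\end{equation}
Take $(\xi,\xi')$ independent of the walk, and let $\mathcal E=\{\xi\xi'^{-1}\in O\cap Z(G)\}$.

Fix $x\in G$. The bounded martingale $f(xw_n)$ converges in $L^1$, and $(w_n,w_n\xi)$ has the law of $(w_n,w_{n+k})$. Hence $\E|f(xw_n\xi)-f(xw_n)|\to0$. Since $\mathcal E$ has positive probability and is independent of $w_n$, we get
\[
\E[f(xw_n\xi)\mid\mathcal E]\to f(x),\qquad\text{and similarly}\qquad \E[f(cxw_n\xi')\mid\mathcal E]\to f(cx).
\]
On $\mathcal E$ the element $c'=\xi\xi'^{-1}$ is central, so $xw_n\xi=c'xw_n\xi'$. By \eqref{eq:luc} the two conditional expectations differ by at most $\varepsilon$. Hence $f(cx)=f(x)$.
\end{proof}

The next lemma is known (see the references in \citep[Section 1]{JR}), but it takes only a few lines.

\begin{lemma}\label{lem:opencentre}
A nilpotent group with open centre is Choquet--Deny.
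\end{lemma}

\begin{proof}
Let $\mu$ be adapted, and let $c\in\langle S_\mu\rangle\cap Z(G)$. By Lemma~\ref{lem:semi}(b), $c=uu'^{-1}$ with $u$ in the support of some $\mu^{*k}$ and $u'$ in the support of some $\mu^{*l}$. As $Z(G)$ is open, Lemma~\ref{lem:coupling} applies with $\xi$ and $\xi'$ independent. Such elements $c$ are dense in $Z(G)$, so every harmonic function descends to $G/Z(G)$. This group is discrete and has smaller nilpotency class, and we conclude by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:liouville}}

Let $f$ be harmonic. We show by induction on $i$ that $K_i$ consists of periods of $f$. This is clear for $i=0$. Assume it for $i$, and regard $f$ as a harmonic function on $\Lambda\ltimes W_i$.

Put $S=S_\mu\cap(\Lambda_i\ltimes V)$. Since $\Lambda_0\subseteq\Lambda_i$, the semigroup $S_\mu$ maps onto $\Lambda/\Lambda_i$. By Lemma~\ref{lem:semi}(a), $\langle S\rangle=\langle S_\mu\rangle\cap(\Lambda_i\ltimes V)$, and this group is dense in the open subgroup $\Lambda_i\ltimes V$. Hence the linear parts of the elements of $S$ generate $\Lambda_i$, and $\langle S\rangle\cap V$ is dense in $V$.

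Fix $v\in\langle S\rangle\cap V$. Suppose that $g,g'\in S$ satisfy $g=(I,v)g'$, and let $\gamma\in\Lambda_i$ be their common linear part. We claim that
\begin{equation}\label{eq:period}
\text{the image of $(\gamma-I)v$ in $W_i$ is a period of $f$.}
\end{equation}
Take independent $\eta$ and $\eta'$ whose laws are convolution powers of $\mu$ having $g$ and $g'$, respectively, in their supports. The products $\xi=\eta\eta'$ and $\xi'=\eta'\eta$ have the same convolution power as their law. If $\eta=(\gamma,a)$ and $\eta'=(\gamma,a')$, then
\[
\xi\xi'^{-1}=(\gamma^2,a+\gamma a')(\gamma^2,a'+\gamma a)^{-1}=\big(I,\,-(\gamma-I)(a-a')\big).
\]
By \eqref{eq:chain}, the image of this element in $\Lambda\ltimes W_i$ is central, whatever $a$ and $a'$ may be. For each $\varepsilon>0$, with positive probability both linear parts equal $\gamma$ and $|a-a'-v|<\varepsilon$. So Lemma~\ref{lem:coupling}, applied in $\Lambda\ltimes W_i$, gives \eqref{eq:period}.

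By Lemma~\ref{lem:semi}(b), we can write $(I,v)=uu'^{-1}$ with $u,u'\in S$. Let $\lambda$ be their common linear part, and let $y\in S$ have linear part $\lambda'$. Apply \eqref{eq:period} to the pairs $(u,u')$ and $(uy,u'y)$. The map $\gamma\mapsto(\gamma-I)v$ is a homomorphism from $\Lambda_i$ to $W_i$, because $\Lambda$ fixes its values. Therefore
\[
(\lambda'-I)v=(\lambda\lambda'-I)v-(\lambda-I)v\quad\text{in }W_i
\]
is a period. The elements $\lambda'$ generate $\Lambda_i$, and $v$ ranges over a dense subset of $V$. Hence $(\gamma-I)W_i$ consists of periods for every $\gamma\in\Lambda_i$, which completes the induction.

Thus $f$ descends to $\Lambda\ltimes(V/K_\infty)$. By hypothesis this is a direct product, so it is nilpotent with open centre. Lemma~\ref{lem:opencentre} shows that $f$ is constant. \qed

\section{Construction of a Non-Liouville Measure}\label{sec:constr}

Assumptions~\ref{ass} are in force in this section. Fix $z\in V$ with $|z|\ge2$, and put $L=|z|+1$. We write $g_t=(\gamma_t,a_t)$ and $w_n=(A_n,X_n)$, so that
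\begin{equation}\label{eq:Xn}
A_n=\gamma_1\cdots\gamma_n,\qquad X_n=\sum_{t=1}^nA_{t-1}a_t .
\end{equation}
The main task is to produce a walk whose typical positions are either close together or far apart.

\begin{lemma}\label{lem:gap}
There are independent steps $g_1,g_2,\ldots$ with a common law $\mu$ of support $\Sigma\times V$, and an event $\Omega_0$ with $\prob(\Omega_0)\ge4/5$, such that for all $\omega,\tilde\omega\in\Omega_0$ and all $n,\tilde n\ge0$,
\[
A_n(\omega)=A_{\tilde n}(\tilde\omega)\quad\Longrightarrow\quad|X_n(\omega)-X_{\tilde n}(\tilde\omega)|\notin(1,L].
\]
\end{lemma}

Theorem~\ref{thm:nonliouville} follows quickly from this lemma. For $\gamma\in\Gamma$ put
\[
E_\gamma=\{X_n(\omega):\ \omega\in\Omega_0,\ n\ge0,\ A_n(\omega)=\gamma\},\qquad
\phi(\gamma,x)=\max\{0,\,1-\operatorname{dist}(x,E_\gamma)\},
\]
with $\phi(\gamma,\cdot)=0$ if $E_\gamma$ is empty. The functions $\phi_n(y)=\E\,\phi(yw_n)$ take values in $[0,1]$ and are $1$-Lipschitz in the translation part of $y$. They satisfy $\int\phi_n(yg)\,\mu(dg)=\phi_{n+1}(y)$. By the Arzel\`a--Ascoli theorem, a subsequence of their Ces\`aro averages converges pointwise to a continuous function $f$. By dominated convergence, $f$ is harmonic.

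On $\Omega_0$ we have $\phi(w_n)=1$. Also, by the lemma, $X_n+z$ is at distance at least $1$ from $E_{A_n}$ on $\Omega_0$, so that $\phi((I,z)w_n)=0$ there. Hence $f(I,0)\ge4/5$ and $f(I,z)\le1/5$, as required.

The rest of the section proves Lemma~\ref{lem:gap} in three steps: \emph{labelling}, \emph{placing} and \emph{removing the largest jump}.

\subsection{Labelling}

Put $\rho_k=1/(k+20)$. Choose integers $1\le m_1\le m_2\le\cdots$ and $N_k$ such that
\[
\Big(\frac{k}{k+20}\Big)^{m_k}\le\frac{2^{-k}}{20},\qquad N_k\ge20\cdot2^km_k^2 .
\]
Independently for each $t\ge1$, draw the following random variables:
\begin{itemize}
\item a \emph{rank} $r_t\ge1$ with $\prob(r_t>k)=20/(k+20)$, so that $\prob(r_t=k\mid r_t\ge k)=\rho_k$;
\item a mark $\theta_t\in\{0,1\}$ with $\prob(\theta_t=0\mid r_t=k)=\rho_k$;
\item \emph{labels} $\ell_{t,k}$, $k\ge1$, uniform on $\{1,\ldots,N_k\}$ and independent of everything else.
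\end{itemize}
Let $k(n)=\max_{t\le n}r_t$, with $k(0)=0$. Let $\Omega_0$ be the event that the following hold.
\begin{enumerate}
\item[G1.] For each $n\ge1$ there is exactly one $T\le n$ with $r_T=k(n)$, and $\theta_T=1$.
\item[G2.] For each $n\ge1$ we have $n\le m_{k(n)}$.
\item[G3.] For each $k\ge1$ the labels $\ell_{1,k},\ldots,\ell_{m_k,k}$ are distinct.
\end{enumerate}

If G1 fails, then for some $k$ one of two things happens. Either the first two steps of rank at least $k$ both have rank $k$, or the first such step has rank $k$ and mark $0$. Each of these events has probability $\rho_k^2$, and $\sum_k\rho_k^2\le1/20$. If G2 fails, then for some $k$ the first $m_k$ ranks are all at most $k$, and this has total probability at most $1/20$. Finally, G3 fails with probability at most $\sum_km_k^2/N_k\le1/20$. Hence $\prob(\Omega_0)\ge4/5$.

For $j\ge r_t$, the \emph{name of level $j$} of step $t$ is
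\[
(r_t,\theta_t,\ell_{t,r_t+1},\ldots,\ell_{t,j}).
\]
The name of level $r_t$ is just the pair $(r_t,\theta_t)$, which we call the \emph{type}. Any other name has a \emph{parent}, obtained by deleting its last label. Let $\names_k$ be the finite set of all possible names of level $k$ and rank less than $k$. Let $\words_k$ be the set of words over $\names_k$ of length at most $m_k$, including the empty word.

\subsection{Placing}

We shall attach to each name $\alpha$ an element $g_\alpha=(\gamma_\alpha,a_\alpha)$ of $\Sigma\times V$, where $\gamma_\alpha$ depends only on the type. For a word $h=\alpha_1\cdots\alpha_q$ write
\[
g_h=g_{\alpha_1}\cdots g_{\alpha_q}=(A(h),X(h)),\qquad D(h)=A(h)^{-1}X(h).
\]
A word is \emph{simple} if no name is repeated in it. In that case put $\tau_h(\alpha_j)=\gamma_{\alpha_j}\cdots\gamma_{\alpha_q}$, so that
\begin{equation}\label{eq:D}
D(h)=\sum_{\alpha\in h}\tau_h(\alpha)^{-1}a_\alpha .
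\end{equation}
Write $\gamma\equiv\gamma'$ if $\gamma$ and $\gamma'$ induce the same map on $V/V_0$. Two simple words $h$ and $\tilde h$ are \emph{matched} if they contain the same names and $\tau_h(\alpha)\equiv\tau_{\tilde h}(\alpha)$ for each of these names. This notion involves only the linear parts.

\begin{lemma}\label{lem:matched}
If $h$ and $\tilde h$ are matched, then $g_h=g_{\tilde h}$, whatever the vectors $a_\alpha$ are.
\end{lemma}

\begin{proof}
Call $I$ and the products $\tau_h(\alpha)$ the \emph{tails} of $h$. Given two tails at different places, one is obtained from the other by left multiplication by an element of $\Sigma$. So, by faithfulness, two tails of $h$ that are equivalent under $\equiv$ are equal.

We show that $\tau_{\tilde h}(\alpha)=\tau_h(\alpha)$, going through the names of $\tilde h$ from right to left. The element $\gamma_\alpha^{-1}\tau_{\tilde h}(\alpha)$ is either $I$ or equals $\tau_{\tilde h}(\beta)$, where $\beta$ follows $\alpha$ in $\tilde h$. By induction it is a tail of $h$. The element $\gamma_\alpha^{-1}\tau_h(\alpha)$ is also a tail of $h$, and the two are equivalent. Hence they are equal, as claimed.

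Now \eqref{eq:D} gives $D(h)=D(\tilde h)$. Moreover, in terms of point masses on $\Gamma$, we have the telescoping sum
\[
\sum_{\alpha\in h}\big(\delta_{\tau_h(\alpha)}-\delta_{\gamma_\alpha^{-1}\tau_h(\alpha)}\big)=\delta_{A(h)}-\delta_I .
\]
Its left-hand side is the same for $\tilde h$. Hence $A(h)=A(\tilde h)$, and so $g_h=g_{\tilde h}$.
\end{proof}

Choose a sequence $(s_k,b_k)_{k\ge1}$ in $\Sigma\times V$ all of whose tails are dense in $\Sigma\times V$. For the types we set
\[
g_{(k,0)}=(s_k,b_k),\qquad g_{(k,1)}=(\sigma_k,0),
\]
where the $\sigma_k\in\Sigma$ are still to be chosen. Put $\varepsilon_0=1$. At stage $k\ge1$, the elements $\sigma_1,\ldots,\sigma_{k-1}$ and all $g_\alpha$ of level less than $k$ are known. In particular, the linear parts of all names in $\names_k$ are known. We make three choices, in this order.

\begin{enumerate}
\item[P1.] With $M_k=\max_{h\in\words_k}\|A(h)\|$ (operator norm), choose $\varepsilon_k\in(0,\varepsilon_{k-1}/2]$ such that
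\[
2m_kM_k\varepsilon_k\le2^{-k-1}.
\]

\item[P2.] Choose the vectors $a_\alpha$, $\alpha\in\names_k$, each at distance less than $\varepsilon_k$ from the vector of its parent, so that for all simple $h,\tilde h\in\words_k$,
\begin{equation}\label{eq:generic}
D(\tilde h)-D(h)\in V_0\quad\Longrightarrow\quad h\text{ and }\tilde h\text{ are matched.}
\end{equation}
This is possible for the following reason. By \eqref{eq:D}, $D(\tilde h)-D(h)$ is a linear function of $(a_\alpha)\in V^{\names_k}$. If the words are not matched, then the coefficient of some $a_\alpha$ induces a non-zero map on $V/V_0$; here we use $V_0\ne V$. So each unmatched pair excludes a proper linear subspace of $V^{\names_k}$. Finitely many such subspaces cannot cover a non-empty open set.

\item[P3.] Put
\begin{align*}
Y_k&=\big\{A(\tilde h)\big(D(\tilde h)-D(h)\big):\ h,\tilde h\in\words_k\big\}\setminus V_0,\\
R_k&=\max_{h,\tilde h\in\words_k}\|A(\tilde h)^{-1}\|\,\big(L+2+|X(h)-X(\tilde h)|\big).
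\end{align*}
Using the escape property, choose $\sigma_k\in\Sigma$ such that
\begin{align}
|\sigma_kv|&>R_k&&\text{for all }v\in Y_k,\label{eq:escape}\\
A(h)\,\sigma_k\,A(h')&\ne A(\tilde h)&&\text{for all }h,h',\tilde h\in\words_k.\label{eq:new}
\end{align}
The second requirement excludes only finitely many elements.
\end{enumerate}

For $j\ge r_t$, let $(\gamma_t,a_t^{(j)})$ be the element attached to the name of level $j$ of step $t$. Define
\[
a_t=\lim_{j\to\infty}a_t^{(j)},\qquad g_t=(\gamma_t,a_t).
\]
The limit exists, and $|a_t-a_t^{(k)}|\le2\varepsilon_{k+1}$ for $k\ge r_t$. The $g_t$ are independent and have a common law $\mu$ carried by $\Sigma\times V$. The type $(k,0)$ has positive probability and gives a step within $2\varepsilon_{k+1}$ of $(s_k,b_k)$. So the support of $\mu$ is exactly $\Sigma\times V$.

Suppose that $k(n)\le k$ and $n\le m_k$. Let $X_n^{(k)}$ be the sum in \eqref{eq:Xn} with each $a_t$ replaced by $a_t^{(k)}$. Every $A_{t-1}$ in this sum is the linear part of a word in $\words_{k+1}$. Hence P1 gives
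\begin{equation}\label{eq:error}
|X_n-X_n^{(k)}|\le m_{k+1}M_{k+1}\cdot2\varepsilon_{k+1}\le2^{-k-2}.
\end{equation}

\subsection{Removing the Largest Jump: Proof of Lemma~\ref{lem:gap}}

Fix $\omega,\tilde\omega\in\Omega_0$, and mark quantities evaluated at $\tilde\omega$ with a tilde. Call a pair $(n,\tilde n)$ \emph{aligned} if $A_n=\tilde A_{\tilde n}$. Its \emph{height} is $\max\{k(n),\tilde k(\tilde n)\}$, and its \emph{distance} is $\Delta(n,\tilde n)=|X_n-\tilde X_{\tilde n}|$.

\begin{lemma}\label{lem:descent}
Let $(n,\tilde n)$ be aligned, with height $k\ge1$ and distance at most $L+1$. Then there is an aligned pair of smaller height whose distance differs from $\Delta(n,\tilde n)$ by at most $2^{-k}$.
\end{lemma}

\begin{proof}
By symmetry assume that $k(n)=k$. By G2, both $n$ and $\tilde n$ are at most $m_k$. Let $T\le n$ be the time given by G1. Let $h$ and $h'$ be the words formed by the names of level $k$ of the steps $1,\ldots,T-1$ and $T+1,\ldots,n$, respectively. Both lie in $\words_k$, and $h'$ is simple by G3. With $\sigma=(\sigma_k,0)$ we have
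\[
(A_n,X_n^{(k)})=g_h\,\sigma\,g_{h'} .
\]
If $\tilde k(\tilde n)<k$, then $\tilde A_{\tilde n}$ is the linear part of a word in $\words_k$, which contradicts \eqref{eq:new}. So $\tilde k(\tilde n)=k$. In the same way we obtain $\tilde T$, $\tilde h$ and a simple word $\tilde h'$ with
\[
(\tilde A_{\tilde n},\tilde X_{\tilde n}^{(k)})=g_{\tilde h}\,\sigma\,g_{\tilde h'} .
\]

Put $v=\tilde X_{\tilde n}^{(k)}-X_n^{(k)}$. By \eqref{eq:error}, $|v|\le L+2$. Since the pair is aligned, $g_{\tilde h}\sigma g_{\tilde h'}=(I,v)g_h\sigma g_{h'}$, that is,
\begin{equation}\label{eq:switch}
\sigma\,g_{\tilde h'}g_{h'}^{-1}\,\sigma^{-1}=g_{\tilde h}^{-1}(I,v)g_h .
\end{equation}
Comparing translation parts, we get
\[
\sigma_k\,A(\tilde h')\big(D(\tilde h')-D(h')\big)=A(\tilde h)^{-1}\big(v+X(h)-X(\tilde h)\big).
\]
The right-hand side has norm at most $R_k$. By \eqref{eq:escape} and the invariance of $V_0$, it follows that $D(\tilde h')-D(h')\in V_0$. By \eqref{eq:generic} and Lemma~\ref{lem:matched}, $g_{h'}=g_{\tilde h'}$. Now \eqref{eq:switch} reduces to $g_{\tilde h}=(I,v)g_h$. In other words,
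\[
A_{T-1}=\tilde A_{\tilde T-1},\qquad \tilde X^{(k)}_{\tilde T-1}-X^{(k)}_{T-1}=v .
\]
The pair $(T-1,\tilde T-1)$ is therefore aligned, and its height is less than $k$. By \eqref{eq:error}, both $\Delta(n,\tilde n)$ and $\Delta(T-1,\tilde T-1)$ are within $2^{-k-1}$ of $|v|$.
\end{proof}

To finish, let $(n,\tilde n)$ be aligned with distance at most $L$, and apply Lemma~\ref{lem:descent} repeatedly. The heights decrease strictly, so the total change in distance stays below $\sum_{k\ge1}2^{-k}=1$. In particular the distance never exceeds $L+1$, and the lemma continues to apply. The process ends at height $0$, that is, at the pair $(0,0)$, whose distance is $0$. Hence $\Delta(n,\tilde n)\le1$. This proves Lemma~\ref{lem:gap}, and with it Theorem~\ref{thm:nonliouville}. \qed

\section{Consequences of Theorems~\ref{thm:liouville} and~\ref{thm:nonliouville}}\label{sec:conseq}

\subsection{Proof of Theorem~\ref{thm:class}}

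We need three lemmas. The first uses the hitting measure of \citet{Fu}.

\begin{lemma}\label{lem:hit}
Let $H$ be an open normal subgroup of finite index in $G$, and let $\mu$ be adapted on $G$. There is an adapted measure $\mu_H$ on $H$ with $S_{\mu_H}\supseteq S_\mu\cap H$, such that $\mu$ is Liouville whenever $\mu_H$ is.
\end{lemma}

\begin{proof}
Let $\mu_H$ be the law of the walk at its first return to $H$. The return time is finite almost surely, because $G/H$ is finite. An element of $S_\mu\cap H$ is a product of points of the support of $\mu$. Cut this product wherever a partial product lies in $H$. Since $H$ is open, each piece belongs to the support of $\mu_H$. So $S_{\mu_H}\supseteq S_\mu\cap H$, and $\mu_H$ is adapted by Lemma~\ref{lem:semi}(a).

Let $f$ be harmonic for $\mu$. By optional stopping, the restriction of $f(x\,\cdot)$ to $H$ is harmonic for $\mu_H$, for every $x$. If $\mu_H$ is Liouville, then $f$ descends to the finite group $G/H$. It is then constant by the maximum principle.
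\end{proof}

The second lemma rules out drift. It is presumably known.

\begin{lemma}\label{lem:nodrift}
Let $Q$ be a finitely generated virtually nilpotent group with finite abelianisation. If a subsemigroup $S$ generates $Q$ as a group, then $S=Q$.
\end{lemma}

\begin{proof}
We use induction on the Hirsch length; the case of finite $Q$ is clear. Let $N$ be a torsion-free nilpotent normal subgroup of finite index. Let $B\cong\Z^r$ be the last non-trivial term of its lower central series, written additively. By induction $S$ maps onto $Q/B$. By Lemma~\ref{lem:semi}(a), the semigroup $P=S\cap B$ generates $B$. It remains to show that $P$ is a group.

Let $C$ be the closed convex cone spanned by $P$ in $B\otimes\R$. It suffices to prove that $C=B\otimes\R$. Indeed, the convex cone spanned by $P$ is then dense, and hence is the whole space. For non-zero $b\in P$, the vector $-b$ is then a positive combination of linearly independent elements of $P$, necessarily with rational coefficients. So $-mb\in P$ for some $m\ge1$, and $-b=(m-1)b-mb\in P$.

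Suppose first that $N$ is not abelian. Then $B$ is generated by commutators $[x,y]=xyx^{-1}y^{-1}$ with $x,y\in N$. As $B$ is central in $N$, we may change $x$ and $y$ modulo $B$ and assume that they lie in $S$. Choose $x',y'\in S$ such that $b_1=xx'$ and $b_2=yy'$ lie in $B$. Then
\[
x^ny^nx'^ny'^n=n^2[x,y]+n(b_1+b_2)\in P .
\]
Letting $n\to\infty$ gives $[x,y]\in C$. Exchanging $x$ and $y$ gives $-[x,y]\in C$. So $C=B\otimes\R$.

Suppose now that $N=B$. The transfer homomorphism $Q\to B$ is trivial, because the abelianisation of $Q$ is finite and $B$ is torsion-free. Thus $\sum_{q\in Q/B}q\cdot b=0$ for every $b\in B$, where the dot denotes conjugation. Let $b\in P$ and $s\in S$, and choose $s'\in S$ with $ss'\in B$. Then $sb^ns'=n(s\cdot b)+ss'$ lies in $P$, so $s\cdot b\in C$. Hence $-b=\sum_{q\ne1}q\cdot b\in C$, and again $C=B\otimes\R$.
\end{proof}

The third lemma provides the escape property over $\R$.

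\begin{lemma}\label{lem:escape}
Let $S$ be a semigroup of real unipotent matrices. Let $Y$ be a non-empty finite set of vectors, each of which is moved by some element of $S$. Then there is $\gamma\in S$ with $|\gamma^mv|\to\infty$ as $m\to\infty$, for all $v\in Y$.
\end{lemma}

\begin{proof}
For unipotent $\gamma$, the vector $\gamma^mv$ is a polynomial in $m$. So it is enough to find $\gamma\in S$ that moves all the vectors of $Y$. Suppose that $\gamma$ moves all the vectors of $Y'\subseteq Y$ and that $\gamma'$ moves $v_0$. For $v\in Y'\cup\{v_0\}$, the polynomial $m\mapsto\gamma^m\gamma'v-v$ cannot vanish at both $0$ and $1$. Hence $\gamma^m\gamma'$ moves all these vectors when $m$ is large. Induction on the size of $Y$ completes the proof.
\end{proof}

We now prove the theorem. Put $\Lambda=\Gamma_u$ and $G_u=\Lambda\ltimes V$, and use the notation of \eqref{eq:chain}. The group $\Lambda_0$ is normal in $\Gamma$, and the natural map $\Gamma/\Lambda_0\to\overline\Gamma$ has finite kernel.

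\medskip
\noindent\emph{Sufficiency in (1) and (2).} Suppose that $\Lambda$ has enough transvections. If $\mu$ is non-degenerate, then $S_\mu$ maps onto $\Gamma$. If $\mu$ is adapted and $\overline\Gamma$ has finite abelianisation, then $\Gamma/\Lambda_0$ also has finite abelianisation, and $S_\mu$ maps onto $\Gamma/\Lambda_0$ by Lemma~\ref{lem:nodrift}. In both cases $S_\mu\cap G_u$ maps onto $\Lambda/\Lambda_0$. Theorem~\ref{thm:liouville} therefore applies to the measure $\mu_{G_u}$ of Lemma~\ref{lem:hit}, and $\mu$ is Liouville.

\medskip
\noindent\emph{Necessity in (1).} Suppose that $\Lambda$ does not have enough transvections. Put $W=V/K_\infty$, on which $\Gamma$ acts. Then $W^\Lambda\ne W$. Since the chain \eqref{eq:chain} has stabilised, an element of $\Lambda$ that acts trivially on $W/W^\Lambda$ also acts trivially on $W$. Hence the elements of $\Gamma$ that act trivially on $W/W^\Lambda$ have a finite image $F$ in $\GL(W)$, and $F$ is normalised by $\Gamma$.

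Averaging over $F$ is a $\Gamma$-equivariant projection of $W$ onto $W'=W^F$, and it induces the identity on $W/W^\Lambda$. Thus $W'/W'^\Lambda\cong W/W^\Lambda\ne\{0\}$. Since $F$ acts trivially on $W'$, the image $\Gamma'$ of $\Gamma$ in $\GL(W')$ acts faithfully on $W'/W'^\Lambda$. So Assumptions~\ref{ass} hold on $W'$, with $V_0=W'^\Lambda$ and $\Sigma=\Gamma'$. The escape property comes from Lemma~\ref{lem:escape}, applied to the image of $\Lambda$. Theorem~\ref{thm:nonliouville} gives a non-Liouville measure $\mu'$ of full support on $G'=\Gamma'\ltimes W'$.

Let $\pi:G\to G'$ be the natural surjection, and let $\varsigma$ be a Borel section of $\pi$. Let $\mu$ be the law of $\varsigma(g')y$, where $g'$ has law $\mu'$ and $y$ is independent of $g'$ with full support in $\ker\pi$. Since $\pi$ is open, $\mu$ has full support. Harmonic functions of $\mu'$ pull back to harmonic functions of $\mu$, so $\mu$ is not Liouville.

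\medskip
\noindent\emph{Necessity in (2).} In view of (1), it remains to treat the case where $\overline\Gamma$ has infinite abelianisation. Then $V_0=V^\Lambda$ is a proper subspace, and there is a surjective homomorphism $\chi:\Gamma\to\Z$ that factors through $\overline\Gamma$. Put $\Sigma=\{\gamma:\chi(\gamma)>0\}$. No element of $\Sigma$ acts trivially on $V/V_0$.

Since $\Lambda$ has finite index, it contains some $s\in\Sigma$. For every $\gamma\in\Gamma$ we have $\gamma s^m\in\Sigma$ when $m$ is large. Hence $\Sigma$ generates $\Gamma$, and $\Sigma\cap\Lambda$ generates $\Lambda$. Every vector outside $V_0$ is therefore moved by an element of $\Sigma\cap\Lambda$, and Lemma~\ref{lem:escape} gives the escape property. The measure of Theorem~\ref{thm:nonliouville} has support $\Sigma\times V$. So it is adapted, and it is not Liouville.

\medskip
\noindent\emph{Part (3).} If $\overline\Gamma$ is infinite, then $\Lambda/\Lambda_0$ is an infinite finitely generated nilpotent group, and so it has infinite abelianisation. By (2) applied to $\Lambda$, the open subgroup $G_u$ is not Choquet--Deny. Hence $G$ is not hereditarily Choquet--Deny.

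If $\overline\Gamma$ is finite, then $\Lambda$ acts trivially on $V/V^\Lambda$, because real unipotent groups are torsion-free. So $(\gamma-I)(\gamma'-I)=0$ for all $\gamma,\gamma'\in\Lambda$. It follows that $\Lambda$ is abelian and that all commutators of $G_u$ lie in $V^\Lambda$. Thus $G_u$ is nilpotent of class at most two. Every locally compact nilpotent group of class at most two is Choquet--Deny, by a theorem of \citet{Gu} (see \citep[Section 1]{JR}). For a closed subgroup $H$ of $G$, this applies to $H\cap G_u$, and Lemma~\ref{lem:hit} shows that $H$ is Choquet--Deny. \qed

\subsection{Triangular Integer Matrices: Proof of Corollary~\ref{cor:main}}

For both $\Gamma=\T_d(\Z)$ and $\Gamma=\UT_d(\Z)$ we have $\Gamma_u=\UT_d(\Z)$. This group has enough transvections by Example~\ref{ex:ut}, and its fixed space is $\R e_1$. The groups $\overline\Gamma$ are $\T_{d-1}(\Z)$ and $\UT_{d-1}(\Z)$, respectively. Both are infinite when $d\ge3$.

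Let $J_i$ be the diagonal matrix with $-1$ in place $i$ and $1$ elsewhere. The group $\T_{d-1}(\Z)$ is generated by the involutions $J_i$ and $(I+E_{ij})J_i$, $i<j$. Its abelianisation is therefore finite. On the other hand, the $(1,2)$ entry is a homomorphism from $\UT_{d-1}(\Z)$ onto $\Z$. The assertions about the two groups now follow from Theorem~\ref{thm:class}.

Finally, the quotient of the two groups is $\{\pm1\}^d$. They are therefore joined by a descending chain of open subgroups, each of index two in the previous one. The first member is Choquet--Deny and the last is not. So some member is Choquet--Deny while the next one is not. \qed

\subsection{Totally Disconnected Groups}

In positive characteristic no signs are needed, and the counterexample is itself nilpotent.

\begin{cor}\label{cor:tdlc}
Let $p$ be an odd prime, $\K=\F_p((t))$ and $\mathcal O=\F_p[t^{-1}]$. The totally disconnected nilpotent group $\UT_3(\mathcal O)\ltimes\K^3$ is Choquet--Deny. Its open subgroup $\{u(s):s\in\mathcal O\}\ltimes\K^3$ carries a non-Liouville measure of full support.
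\end{cor}

\begin{proof}
The group $\UT_3(\mathcal O)$ is a torsion group, so each of its non-empty subsemigroups is a subgroup. Hence $S_\mu$ maps onto $\UT_3(\mathcal O)$ for every adapted $\mu$. The first assertion follows from Example~\ref{ex:ut} and Theorem~\ref{thm:liouville}.

For the second, take $\Sigma=\Gamma=\{u(s):s\in\mathcal O\}$ and $V_0=\K e_1$. Faithfulness was noted in Example~\ref{ex:jordan}. Let $v\notin V_0$. If $v_3\ne0$, the second coordinate of $u(s)v$ is $v_2+sv_3$. If $v_3=0$, then $v_2\ne0$ and the first coordinate is $v_1+sv_2$. In both cases $|u(s)v|\to\infty$ as $|s|\to\infty$. Since $\mathcal O$ is unbounded in $\K$, the escape property holds, and Theorem~\ref{thm:nonliouville} applies.
\end{proof}

\appendix
\section{List of Notations}

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{p{3.2cm}p{8.6cm}l}
\textbf{Notation}&\textbf{Description}&\textbf{Section}\\
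$G_\mu$, $S_\mu$&Closed subgroup and semigroup generated by the support&1, 2.1\\
$V^\Gamma$&Vectors fixed by $\Gamma$&2.2\\
$K_i$, $W_i$, $\Lambda_i$&The chain \eqref{eq:chain}&2.2\\
$\UT_d$, $\T_d$&Triangular matrices with diagonal entries $1$, or $\pm1$&2.2, 2.3\\
$\Gamma_u$, $\overline\Gamma$&Unipotent elements of $\Gamma$; image of $\Gamma$ on $V/V^{\Gamma_u}$&2.3\\
$(A_n,X_n)$&Linear and translation parts of $w_n$&4\\
$r_t$, $\theta_t$, $\ell_{t,k}$&Rank, mark and labels of step $t$&4.1\\
$\names_k$, $\words_k$&Names of level $k$ and words in them&4.1\\
$A(h)$, $X(h)$, $D(h)$&Coordinates of the product along a word&4.2\\
$\sigma_k$&The large jump of rank $k$&4.2
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem[Azencott(1970)]{Az}
R. Azencott. \emph{Espaces de Poisson des groupes localement compacts}. Lecture Notes in Math. 148, Springer, 1970.

\bibitem[B\'enard and Breuillard(2023)]{BB}
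T. B\'enard and E. Breuillard. Local limit theorems for random walks on nilpotent Lie groups. arXiv:2304.14551, 2023.

\bibitem[B\'enard and Frisch(2026)]{BF}
T. B\'enard and J. Frisch. Classification of Choquet--Deny Lie groups. arXiv:2609.11731, 2026.

\bibitem[Choquet and Deny(1960)]{CD}
G. Choquet and J. Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem[Diaconis and Hough(2021)]{DH}
P. Diaconis and R. Hough. Random walk on unipotent matrix groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021), 587--625.

\bibitem[Dynkin and Maljutov(1961)]{DM}
E. B. Dynkin and M. B. Maljutov. Random walk on groups with a finite number of generators. \emph{Dokl. Akad. Nauk SSSR} 137 (1961), 1042--1045.

\bibitem[Erschler and Kaimanovich(2023)]{EK}
A. Erschler and V. A. Kaimanovich. Arboreal structures on groups and the associated boundaries. \emph{Geom. Funct. Anal.} 33 (2023), 694--748.

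\bibitem[Frisch et~al.(2019)]{FHTV}
J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi. Choquet--Deny groups and the infinite conjugacy class property. \emph{Ann. of Math.} 190 (2019), 307--320.

\bibitem[Furstenberg(1971)]{Fu}
H. Furstenberg. Random walks and discrete subgroups of Lie groups. In \emph{Advances in Probability and Related Topics, Vol.~1}, Dekker, 1971, 1--63.

\bibitem[Guivarc'h(1973)]{Gu}
Y. Guivarc'h. Croissance polynomiale et p\'eriodes des fonctions harmoniques. \emph{Bull. Soc. Math. France} 101 (1973), 333--379.

\bibitem[Jaworski(2004)]{Ja}
W. Jaworski. Countable amenable identity excluding groups. \emph{Canad. Math. Bull.} 47 (2004), 215--228.

\bibitem[Jaworski and Raja(2007)]{JR}
W. Jaworski and C. R. E. Raja. The Choquet--Deny theorem and distal properties of totally disconnected locally compact groups of polynomial growth. \emph{New York J. Math.} 13 (2007), 159--174; arXiv:math/0702407.

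\bibitem[Raugi(2004)]{Ra}
A. Raugi. A general Choquet--Deny theorem for nilpotent groups. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004), 677--683. (The proof for arbitrary class is incomplete; see \citep[Section 1]{JR}.)

\end{thebibliography}

\end{document}
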